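# Decomposition matrices of Cherednik algebras jump only on hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the representation theory of a symplectic reflection algebra at $t=0$ depends on its parameter. A block deforms trivially in a direction $b$ if and only if $b$, viewed as a central element of the group algebra, has trace zero on the simple modules of the block. It follows that there is a finite arrangement of rational hyperplanes such that the blocks depend, up to isomorphism, only on the hyperplanes containing the parameter. For every complex reflection group we obtain equivalences of graded categories $\mathcal O$ along the strata of this arrangement, and we show that the characters of the simple modules change exactly when the Calogero–Moser families do. In particular, the decomposition discriminant of a restricted rational Cherednik algebra is a product of linear forms. This answers a question of Thiel.

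## Introduction

For a finite group, the primes at which the decomposition matrix is non-trivial are the divisors of the group order. For a split semisimple symmetric algebra depending on parameters, the same role is played by the zeros of the Schur elements. Thiel [Th1] extended part of this picture to any finite free algebra $A$ with split fibers over a noetherian domain. He proved that the decomposition maps are trivial precisely on a dense open set $\mathrm{DecGen}(A)$, whose complement defines the *decomposition discriminant* $\mathfrak d_A$. Repeating this on the complement gives a finite stratification of the base. The theorem does not say what the strata are.

A motivating example in [Th1] is the restricted rational Cherednik algebra $\overline{\mathbf H}$ of a complex reflection group $W$, introduced by Gordon [Gor]. Its generic fiber is almost never semisimple, so Schur elements are of no help, and its discriminant was left undetermined. On the basis of computations, Thiel [Th2] asked whether the exceptional parameters always form a union of hyperplanes. He also pointed out that there was no semicontinuity theory telling us what happens *inside* an exceptional hyperplane. See [Th3, §3] for a survey.

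Two general results were available.

1. For a *fixed* parameter, the representation theory is constant along the symplectic leaves of the center. This is due to Brown and Gordon [BG].
2. The number of *blocks* of $\overline{\mathbf H}$ drops on a union of hyperplanes. This is due to Bellamy, Schedler and Thiel [BST], who identified the locus with Namikawa's arrangement [Nam2], [Bel].

The first result does not compare different parameters. The second does not control simple modules: the algebra with relations $xy=-yx$ and $x^2=y^2=a^2$ has one block for every $a$, but its simple module shrinks at $a=0$.

We settle the problem for all symplectic reflection algebras $H_c$ at $t=0$. The parameter $c$ is a central element of the group algebra, and it is a sum of commutators in $H_c$. So it has trace zero on every finite-dimensional module, which obstructs deformations in some directions. Our first theorem says that for a block there is no other obstruction. Our second theorem says that the unobstructed directions form the flats of a finite hyperplane arrangement, and that the blocks are constant along its strata. For Cherednik algebras we deduce that two parameters give the same characters of simple modules if and only if they give the same Calogero–Moser families, and we determine the discriminant and the whole stratification. We do not compute the characters themselves. Their computation is reduced to one rational parameter in each stratum.

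The proof constructs derivations of the generic algebra which move the parameter. We first show that every derivation of the center extends to the algebra. We then realize the family of centers as the quotient of a Poisson variety by a Hamiltonian torus action, whose moment map is the parameter. Hamiltonian vector fields of semi-invariants give the derivations, and stabilizers give the hyperplanes.

Several ingredients have predecessors. The symplectic form is the trace form used by Etingof and Ginzburg [EG, §11]. The relation between line bundles and variation of the parameter goes back to Duistermaat and Heckman [DH] and underlies Kaledin's twistor deformations [Kal]. Local triviality of Poisson deformations of $\mathbb Q$-factorial terminal symplectic varieties was proved by Namikawa [Nam1]. We use the orbit cones of Berchtold and Hausen [BH]. The one deep input is the finite generation theorem of [BCHM].

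In §1 we fix notation, and in §2 we state the main theorems and give examples. In §3 we extend derivations from the center. The torus action is constructed in §4 and the arrangement in §5. We apply the results to Cherednik algebras and their decomposition maps in §6, and list some questions in §7.

## 1. Symplectic reflection algebras

### 1.1. The generic algebra

> Throughout, $(V,\omega)$ is a complex symplectic vector space with symplectic basis $x_1,\dots,x_n,y_1,\dots,y_n$, and $\Gamma\subset \mathrm{Sp}(V)$ is a finite group. Points are closed points, and derivations are $\mathbb C$-linear.

Let $\mathcal S$ be the set of $s\in\Gamma$ with $\operatorname{rk}(1-s)=2$. Let $\omega_s$ be the form which agrees with $\omega$ on $\operatorname{im}(1-s)$ and has radical $\ker(1-s)$. The *parameter space* $\mathfrak c$ is the space of central elements $c=\sum_{s\in\mathcal S}c(s)s$ of $\mathbb C\Gamma$. We write $\mathbf c(s)\in\mathfrak c^*$ for the coordinate functions. The generic symplectic reflection algebra $\mathbf H$ at $t=0$ is the quotient of $\mathbb C[\mathfrak c]\otimes(TV\rtimes\Gamma)$ by the relations
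$$[u,v]=\sum_{s\in\mathcal S}\mathbf c(s)\,\omega_s(u,v)\,s\qquad(u,v\in V).$$
Since $\sum_i\omega_s(x_i,y_i)=1$, we have
$$\sum_i[x_i,y_i]=\sum_{s\in\mathcal S}\mathbf c(s)s. \tag{1}$$
The *standard grading* puts $\Gamma$, $V$ and $\mathfrak c^*$ in degrees $0$, $1$ and $2$. A closed subset defined by a homogeneous ideal is called *conical*.

Let $\mathbf Z$ be the center of $\mathbf H$, let $X=\operatorname{Spec}\mathbf Z$, and let $p:X\to\mathfrak c$ be the projection. Put $P=\mathbf He$, where $e$ is the averaging idempotent of $\Gamma$. A subscript $F$ denotes restriction to a subvariety $F\subset\mathfrak c$. The fibers at a point $c$ are written $H_c$, $Z_c$ and $X_c$. We use the following facts, in which $F$ is any linear subspace.

* **(F1)** $\mathbf H$ and $\mathbf Z$ are free over $\mathbb C[\mathfrak c]$. The ring $Z_c$ is the center of $H_c$ and is a normal domain. We have $H_0=S(V)\rtimes\Gamma$ and $Z_0=S(V)^\Gamma$.
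* **(F2)** $\mathbf H_F$ and $P_F$ are maximal Cohen–Macaulay $\mathbf Z_F$-modules, and $\mathbf H_F=\operatorname{End}_{\mathbf Z_F}(P_F)$.
* **(F3)** $X_F$ is Gorenstein with rational singularities. In particular it is klt.

The first two are [EG, Theorems 1.3, 1.5, 3.1, 3.3], whose proofs reduce to $c=0$ and apply equally over $\mathbb C[F]$. The third holds for $X_0=V^*/\Gamma$. It therefore holds near the vertex of $X_F$ by [Elk], and everywhere by the grading.

### 1.2. Blocks and traces

For $z\in X_c$ let $\operatorname{Irr}(z)$ be the finite set of simple $H_c$-modules with central character $z$. They are finite-dimensional, and they are the simple modules of the *block*
$$\widehat H_z=H_c\otimes_{Z_c}\widehat Z_{c,z}.$$
Define
$$N(z)=\{b\in\mathfrak c\mid \operatorname{tr}_L(b)=0\text{ for all }L\in\operatorname{Irr}(z)\},\qquad N(c)=\bigcap_{z\in X_c}N(z).$$
By (1), both spaces contain $c$.

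Let $e_\rho$ be the primitive central idempotents of $\mathbb C\Gamma$ and put $M=\mathfrak c\cap\bigoplus_\rho\mathbb Ze_\rho$. This lattice spans $\mathfrak c$. Indeed, $\sum a_\rho e_\rho$ lies in $\mathfrak c$ if and only if $\sum a_\rho\rho(1)\rho(g)=0$ for all $g\notin\mathcal S$. This system of equations is Galois stable, because $\mathcal S$ is stable under powers prime to $|\Gamma|$. A subspace of $\mathfrak c$ is *rational* if it is spanned by elements of $M$. For $b\in\mathfrak c$ we write $\partial_b$ for the corresponding constant vector field on $\mathfrak c$.

### 1.3. Cherednik algebras

In the *Cherednik case*, $\Gamma=W$ is a complex reflection group acting on $V=\mathfrak h^*\oplus\mathfrak h$, with $x_i\in\mathfrak h^*$ and $y_i\in\mathfrak h$. Then $\mathbf H$ is the rational Cherednik algebra at $t=0$. We recall some facts from [Gor] and [BR].

The *Euler grading* puts $\mathfrak h^*$ in degree $1$, $\mathfrak h$ in degree $-1$, and $W$ and $\mathfrak c^*$ in degree $0$. Let $\mathcal O_c$ be the category of Euler graded $H_c$-modules which are bounded below. For $\chi\in\operatorname{Irr}W$ it contains the Verma module $\Delta_c(\chi)=S(\mathfrak h^*)\otimes\chi$. This has a unique simple graded quotient $L_c(\chi)$. Up to shift, these quotients are all the simple objects.

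The rings $S(\mathfrak h^*)^W$ and $S(\mathfrak h)^W$ are central. Dividing by their augmentation ideals gives the *restricted* algebra $\overline{\mathbf H}$. It is free of rank $|W|^3$ over $\mathbb C[\mathfrak c]$ and has split fibers. The simple $\overline H_c$-modules are the $L_c(\chi)$. They are also exactly the simple $H_c$-modules whose central character is a fixed point of the Euler action of $\mathbb C^\times$ on $X_c$. Grouping them by central character partitions $\operatorname{Irr}W$ into the *Calogero–Moser families* at $c$, which correspond to the blocks of $\overline H_c$.

Let $\varepsilon_s$ be the non-trivial eigenvalue of $s$ on $\mathfrak h^*$, and put $\beta(c)=\sum_s c(s)(\varepsilon_s-1)^{-1}s$. The *Euler element*
$$\mathrm{eu}=\sum_i x_iy_i+\beta(\mathbf c)$$
is central. It acts on $\Delta_c(\chi)$ by the scalar $\mathrm{eu}_\chi(c)$ by which $\beta(c)$ acts on $\chi$. The function $\mathrm{eu}_\chi$ is a linear form on $\mathfrak c$.

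## 2. The main theorems

We begin with the local result. Let $\mathbf H_z$ denote the localization of $\mathbf H$ at a point $z\in X$.

**Theorem 2.1.** *Let $z\in X_c$ and $b\in\mathfrak c$. The following are equivalent:*

1. *$b\in N(z)$.*
2. *$\partial_b$ extends to a derivation of $\mathbf H_z$ which kills $\Gamma$.*

*Moreover, on an analytic neighborhood of $z$ in $X_{N(z)}$, the family $\mathbf H_{N(z)}$ is isomorphic to the constant family with fiber $H_c$, by an isomorphism fixing $\Gamma$.*

A *flat* of a finite set $\mathcal A$ of linear hyperplanes is an intersection of some of them, including $\mathfrak c$ itself. For a flat $F$, the *stratum* $F^\circ$ is the complement in $F$ of the hyperplanes not containing $F$. It is a smooth connected affine variety.

**Theorem 2.2.** *There is a finite set $\mathcal A$ of rational hyperplanes in $\mathfrak c$ with the following properties.*

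1. *For every $c$, the space $N(c)$ is the intersection of the hyperplanes of $\mathcal A$ containing $c$.*
2. *For every flat $F$, the variety $X_{F^\circ}$ is a finite union of locally closed subsets, each of which surjects onto $F^\circ$. Along each of them the block $\widehat H_z$ is constant, up to isomorphisms fixing $\Gamma$.*

*In particular, only finitely many isomorphism classes of blocks occur as $c$ and $z$ vary. The simple modules of $H_c$ and $H_{c'}$ afford the same set of characters of $\Gamma$ if and only if $c$ and $c'$ lie in the same stratum.*

For Cherednik algebras we can say more.

**Theorem 2.3.** *Let $W$ be a complex reflection group and $c,c'\in\mathfrak c$. The following are equivalent:*

1. *$c$ and $c'$ lie in the same stratum.*
2. *There is an equivalence $\mathcal O_c\simeq\mathcal O_{c'}$ which is the identity on underlying graded $W$-modules.*
3. *$L_c(\chi)\cong L_{c'}(\chi)$ as graded $W$-modules for all $\chi$.*
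4. *$L_c(\chi)\cong L_{c'}(\chi)$ as $W$-modules for all $\chi$.*
5. *The Calogero–Moser families at $c$ and $c'$ coincide.*

*If these conditions hold, then the graded decomposition matrices of the baby Verma modules at $c$ and $c'$ coincide, and so do the cellular characters of [BR]. The closure of the stratum of $c$ is defined by the equations $\mathrm{eu}_\chi=\mathrm{eu}_{\chi'}$, for $\chi$ and $\chi'$ in the same family at $c$.*

Finally, we determine the stratification of [Th1].

**Theorem 2.4.** *Let $W$ be a complex reflection group. For every flat $F$ we have*
$$\mathrm{DecGen}(\overline{\mathbf H}_F)=F^\circ,$$
*and $F\setminus F^\circ$ is also the locus in $F$ where the number of blocks drops. In particular, $\mathcal A$ is the arrangement of [BST]. The radical ideal $\mathfrak d_{\overline{\mathbf H}}$ is generated by a product of linear forms $\mathrm{eu}_\chi-\mathrm{eu}_{\chi'}$, one for each hyperplane of $\mathcal A$.*

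### 2.1. Examples

**Example 2.5.** If $\dim V=2$, then $H_c$ is Morita equivalent to a deformed preprojective algebra. Its simple modules are described by roots of the McKay graph orthogonal to $c$ [CBH], and $\mathcal A$ is the finite root arrangement. Theorem 2.2 extends the combinatorial nature of this description to all dimensions.

**Example 2.6.** Let $W$ be of type $F_4$, with parameters $a$ and $b$. By [BT], the families are non-generic exactly on the eight lines
$$a=0,\quad b=0,\quad a=\pm b,\quad a=\pm2b,\quad b=\pm2a.$$
Hence the graded characters of all simple modules are constant off these lines, and the discriminant is
$$ab\,(a^2-b^2)(a^2-4b^2)(4a^2-b^2).$$

**Example 2.7.** The groups $G_6$, $G_8$ and $G_{14}$ have three-dimensional parameter spaces. As noted in [Th2], computations at the generic points of the exceptional hyperplanes did not determine the answer for all parameters, since further jumps could occur anywhere inside a hyperplane. By Theorem 2.4 they occur exactly on the lines where two hyperplanes meet.

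## 3. Extending derivations from the center

The first step reduces the problem to commutative algebra.

**Proposition 3.1.** *Let $F\subset\mathfrak c$ be a linear subspace. Every derivation $\xi$ of $\mathbf Z_F$ extends to a derivation of $\mathbf H_F$ which kills $\Gamma$.*

*Proof.* We drop the subscript $F$. It suffices to find a linear map $\nabla:P\to P$ with
$$\nabla(fv)=\xi(f)v+f\nabla(v)\qquad(f\in\mathbf Z,\ v\in P).$$
Indeed, after averaging we may assume that $\nabla$ commutes with $\Gamma$. Then $[\nabla,-]$ is a derivation of $\operatorname{End}_{\mathbf Z}(P)=\mathbf H$ with the required properties.

Let $\mathbf Z$ act on $P\oplus P$ by $f(v,w)=(fv,fw+\xi(f)v)$. This is a self-extension of $P$, whose splittings are the maps $\nabla$. Let $K\subset X$ be the support of its class in $\operatorname{Ext}^1_{\mathbf Z}(P,P)$. By (F2), $P$ is locally free on the smooth locus of $X$, so $K$ has codimension at least two.

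Suppose that $K$ has a component of codimension two. A klt variety has quotient singularities outside a subset of codimension three [GKKP, Proposition 9.3]. So near a general point of this component, $X$ is analytically $Y/\Gamma'$, where $Y$ is smooth and $\Gamma'$ is a finite group acting freely in codimension one.

The reflexive pullback of $P$ to $Y$ is locally free outside codimension three. After moving the point within the component and shrinking, we may assume that $\Gamma'$ fixes a point above it and that the pullback is free there. It is then equivariantly isomorphic to $\mathcal O_Y\otimes Q$ for a representation $Q$ of $\Gamma'$. By reflexivity, $P=(\mathcal O_Y\otimes Q)^{\Gamma'}$.

The vector field $\xi$ lifts to the free locus of $Y$, and hence to an invariant vector field $\tilde\xi$ on $Y$. The operator $\tilde\xi\otimes1$ splits our extension analytically. By faithful flatness the extension class vanishes at the chosen point, a contradiction.

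Thus $K$ has codimension at least three. On $X\setminus K$ the local splittings form a torsor under $\mathbf H$. Since $X$ is affine and $\mathbf H$ is maximal Cohen–Macaulay,
$$H^1(X\setminus K,\mathbf H)=H^2_K(\mathbf H)=0.$$
So $\nabla$ exists on $X\setminus K$. It acts on $H^0(X\setminus K,P)=P$. ∎

We will integrate such derivations as follows. A derivation $\xi$ of a finitely generated commutative algebra has a local analytic flow, even at singular points: one lifts it to an ambient affine space. An extension $D$ of $\xi$ to $\mathbf H_F$ defines a vector field on $\operatorname{Spec}\operatorname{Sym}_{\mathbf Z_F}(\mathbf H_F)$ which is linear along the fibers. Its flow gives isomorphisms between the analytic stalks of $\mathbf H_F$ along the flow of $\xi$. They respect multiplication and fix $\Gamma$, because $D$ is a derivation killing $\Gamma$.

If $\xi$ restricts to some $\partial_b$ on $\mathbb C[F]$, possibly with $b=0$, then its flow maps fibers of $p$ to fibers of $p$. In that case it induces isomorphisms between blocks.

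## 4. A Hamiltonian torus action

We now construct derivations of $\mathbf Z$ which move the parameter. Let $\mathbb T=\operatorname{Hom}(M,\mathbb C^\times)$. Its Lie algebra is $\mathfrak c^*$.

### 4.1. The symplectic form

Let $E=\mathbb C\Gamma$ be the regular representation and let $G=\operatorname{Aut}_\Gamma(E)$. An element $m=\sum m_\rho e_\rho$ of $M$ defines the character
$$g\longmapsto\prod_\rho\det(g|_{e_\rho E})^{m_\rho}$$
of $G$, whose differential is $a\mapsto\operatorname{tr}_E(ma)$. We obtain a homomorphism $G\to\mathbb T$ with differential
$$\operatorname{End}_\Gamma(E)\longrightarrow\mathfrak c^*,\qquad a\longmapsto\big(b\mapsto\operatorname{tr}_E(ba)\big). \tag{2}$$
It is surjective, and its kernel $G'$ is reductive.

Let $U\subset X$ be the open set where $p$ is smooth. Its complement has codimension at least two, since the fibers of $p$ are normal. On $U$ the module $P$ is locally free. Its fibers are isomorphic to $E$ as $\Gamma$-modules, because this holds at a general point of $X_0$ and $U$ is connected.

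Let $\widetilde U\to U$ be the principal $G$-bundle of $\Gamma$-isomorphisms $E\to P_u$, and let $\widehat U=\widetilde U/G'$. This is a principal $\mathbb T$-bundle over $U$. A point of $\widetilde U$ above $c$ makes $E$ into an $H_c$-module. So we may regard $x_i$ and $y_i$ as $\operatorname{End}(E)$-valued functions on $\widetilde U$. Consider the $G$-invariant one-form
$$\theta=\sum_i\operatorname{tr}_E(x_i\,dy_i).$$
The vector field $a^\sharp$ generated by $a\in\operatorname{End}_\Gamma(E)$ sends $y_i$ to $[y_i,a]$. By (1),
$$\theta(a^\sharp)=\sum_i\operatorname{tr}_E([x_i,y_i]a)=\operatorname{tr}_E(ca).$$
This vanishes for $a\in\operatorname{Lie}G'$, so $\theta$ descends to $\widehat U$. Put $\Omega=d\theta$. Regard $a\in\mathfrak c^*$ both as an element of $\operatorname{Lie}\mathbb T$ and as a function on $\widehat U$. Then $\theta(a^\sharp)=a$, and Cartan's formula gives
$$\iota_{a^\sharp}\Omega=-da. \tag{3}$$

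**Lemma 4.1.** *The form $\Omega$ is non-degenerate. The symplectic form it induces on the smooth locus of $X_0=V^*/\Gamma$ is a non-zero multiple of the standard one.*

*Proof.* By (3), the restriction of $\Omega$ to the fibers of $\widehat U\to\mathfrak c$ descends to a relative two-form $\eta$ on $U\to\mathfrak c$. Again by (3), $\Omega$ pairs the tangent space of a $\mathbb T$-orbit perfectly with the normal space of the fiber. So it suffices to show that $\eta$ is non-degenerate.

Over the free locus of $V^*$, the fiber of $P$ is the space of functions on a $\Gamma$-orbit. In the basis of delta functions, $x_i$ and $y_i$ are diagonal, and their entries are their $\Gamma$-translates. Hence $\eta|_{X_0}$ pulls back to $|\Gamma|\sum_i dx_i\wedge dy_i$.

By (F3), the relative dualizing module of $X\to\mathfrak c$ is a graded invertible $\mathbf Z$-module. It therefore has a homogeneous free generator $\nu$. The form $\eta$ is homogeneous, so $\eta^n=f\nu$ with $f\in\mathcal O(U)=\mathbf Z$ homogeneous. By the previous paragraph, $f|_{X_0}$ has no zeros outside codimension two, so it is a non-zero constant. Thus $f$ has degree zero and is itself a non-zero constant. ∎

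Let
$$R=\mathcal O(\widehat U)=\bigoplus_{m\in M}R_m$$
be the decomposition into $\mathbb T$-weight spaces. Then $R$ is a domain and $R_0=\mathbf Z$. Each $R_m$ is the non-zero module of sections of a line bundle on $U$. The standard grading, and the Euler grading in the Cherednik case, extend to each $R_m$.

The form $\Omega$ gives a Poisson bracket on $R$ with $\{R_m,R_{m'}\}\subset R_{m+m'}$. By (3), we can choose its sign so that
$$\{r,a\}=a(m)\,r\qquad(r\in R_m,\ a\in\mathfrak c^*). \tag{4}$$
In particular the bracket on $\mathbf Z$ is $\mathbb C[\mathfrak c]$-linear. On $Z_0$ it induces a non-zero multiple of the standard bracket.

We use the following standard consequence of [BCHM, Corollaries 1.1.9 and 1.4.3], obtained by passing to a small $\mathbb Q$-factorialization.

**Theorem 4.2** (Birkar–Cascini–Hacon–McKernan)**.** *If $D_1,\dots,D_d$ are Weil divisors on an affine klt variety $Y$, then the algebra $\bigoplus_{m\in\mathbb Z^d}H^0(Y,\mathcal O(\sum m_iD_i))$ is finitely generated.*

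By (F3), $R$ is therefore finitely generated. Put $\widehat X=\operatorname{Spec}R$, so that $X=\widehat X/\!/\mathbb T$.

### 4.2. Orbit cones

For $x\in\widehat X$, let $\sigma(x)\subset M_{\mathbb Q}$ be the cone generated by those $m$ for which $R_m$ does not vanish at $x$. Let $\Sigma(x)\subset\mathfrak c$ be its complex span. The stabilizer $\mathbb T_x$ has Lie algebra $\Sigma(x)^\perp$.

Fix finitely many homogeneous generators of $R$. The cone $\sigma(x)$ is generated by the degrees of those which are non-zero at $x$. So there are finitely many such cones, and they are polyhedral. Taking limits under one-parameter subgroups shows that every face of $\sigma(x)$ equals $\sigma(x')$ for some $x'$ in the closure of $\mathbb Tx$.

**Definition 4.3.** Let $\mathcal A$ be the set of hyperplanes among the spaces $\Sigma(x)$. For $z\in X$, let $C(z)\subset\mathfrak c$ be the span of those $m\in M$ for which $R_mR_{-m}\subset\mathbf Z$ does not vanish at $z$.

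**Lemma 4.4.** *Let $z\in X$. There is a point $x$ above $z$ with $\Sigma(x)=C(z)$. Moreover, $C(z)$ is an intersection of hyperplanes of $\mathcal A$.*

*Proof.* Let $x$ be any point above $z$. Then $R_mR_{-m}$ is non-zero at $z$ if and only if both $R_m$ and $R_{-m}$ are non-zero at $x$. So $C(z)$ is spanned by the largest subspace contained in $\sigma(x)$, that is, by its minimal face. This face is the cone of another point above $z$, which proves the first claim.

Choose $m\in M$ outside the finitely many proper subspaces of the form $\Sigma(x)$. The morphism $\operatorname{Proj}\bigoplus_{k\ge0}R_{km}\to X$ is projective and dominant, hence surjective. So there is a point $x$ above $z$ with $m\in\sigma(x)$. By the choice of $m$, the cone $\sigma(x)$ has full dimension. Its minimal face is the intersection of the spans of its facets, and the complexifications of these spans belong to $\mathcal A$. ∎

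The next lemma connects stabilizers with representations.

**Lemma 4.5.** *If $x\in\widehat X$ lies above $z$, then $N(z)\subset\Sigma(x)$.*

*Proof.* The parameter and the matrices $x_i,y_i$ define a $G$-equivariant map
$$\widetilde U\longrightarrow\mathfrak c\times\operatorname{End}(E)^{2n}.$$
Let $Y$ be the closure of its image. Each point of $Y$ is an $\mathbf H$-module structure on $E$. The center acts on it by scalars, since this is a closed condition. Thus $\mathbb C[Y]^{G'}$ is a $\mathbf Z$-algebra, and pullback gives a $\mathbb T$-equivariant morphism $\widehat X\to Y/\!/G'$ over $X$.

Let $\varphi\in Y$ lie in the closed $G'$-orbit above the image of $x$. The module $(E,\varphi)$ has central character $z$. If the image of $g\in G$ lies in $\mathbb T_x$, then $g$ preserves this closed orbit. Hence the image of $\operatorname{Stab}_G(\varphi)$ in $\mathbb T$ contains $\mathbb T_x$.

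By (2), every linear form in $\Sigma(x)^\perp$ is therefore of the form $b\mapsto\operatorname{tr}_E(ba)$, where $a$ is an endomorphism of the $\mathbf H$-module $(E,\varphi)$. The generalized eigenspaces $E_\lambda$ of $a$ are submodules, and $a$ commutes with $b$. So
$$\operatorname{tr}_E(ba)=\sum_\lambda\lambda\operatorname{tr}_{E_\lambda}(b).$$
All composition factors of the $E_\lambda$ lie in $\operatorname{Irr}(z)$, so this vanishes for $b\in N(z)$. ∎

### 4.3. The local theorem

*Proof of Theorem 2.1.* Lemmas 4.4 and 4.5 give $N(z)\subset C(z)$.

Suppose that $r\in R_m$ and $r'\in R_{-m}$ satisfy $(rr')(z)\ne0$. Then $r'\{r,-\}$ is a derivation of $\mathbf Z$. By (4), it restricts to $rr'\partial_m$ on $\mathbb C[\mathfrak c]$. Extend it to $\mathbf H$ by Proposition 3.1 and divide by $rr'$. This gives an extension of $\partial_m$ to $\mathbf H_z$ which kills $\Gamma$. Taking linear combinations, we see that condition 2 holds for every $b\in C(z)$.

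Conversely, let $D$ extend $\partial_b$ and kill $\Gamma$. Applying $D$ to (1) gives
$$\sum_i\big([Dx_i,y_i]+[x_i,Dy_i]\big)=b.$$
So $b$ has trace zero on every $L\in\operatorname{Irr}(z)$. This proves the equivalence, and also that
$$N(z)=C(z). \tag{5}$$

Finally, choose such derivations $D_1,\dots,D_k$ for a basis of $N(z)$. They preserve the ideal of $N(z)$, and so they act on $\mathbf H_{N(z)}$ near $z$. Composing their flows for times $t_1,\dots,t_k$ identifies a neighborhood of $(z,0)$ in $X_c\times\mathbb C^k$ with a neighborhood of $z$ in $X_{N(z)}$. The inverse reads off the times from $p$ and flows back. By §3, this identification lifts to the algebras. ∎

## 5. The hyperplane arrangement

Theorem 2.1 is local on $X$, and $p$ is not proper. To obtain global statements we must show that blocks do not escape to infinity as the parameter moves.

### 5.1. Poisson subvarieties

Call a closed subset of $X$ *Poisson* if its ideal is preserved by the Hamiltonian derivations $\{f,-\}$ for $f\in\mathbf Z$. Recall that, in characteristic zero, a derivation preserving an ideal preserves its minimal primes [Sei].

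**Lemma 5.1.** *Let $B\subset X$ be closed, irreducible, conical and Poisson.*

1. *The image $p(B)$ is closed, and all fibers of $B\to p(B)$ have dimension $\dim B-\dim p(B)$.*
2. *At a general point of $B$, the Hamiltonian vector fields span the tangent space of the fiber.*
3. *In the Cherednik case, if $B$ is stable under the Euler action, then every fiber of $B\to p(B)$ contains a fixed point.*

*Proof.* The set $B_0=B\cap X_0$ is non-empty and Poisson, so it is a union of symplectic leaves of $V^*/\Gamma$. These leaves are the finitely many strata by stabilizer type [BG, Proposition 7.4]. Write $\dim B_0=2k$.

At some point of $B_0$, the Hamiltonian vector fields span a space of dimension $2k$. By semicontinuity, they span a space of dimension at least $2k$ at a general point of $B$. They are tangent to the fibers of $p|_B$, so
$$\dim B\ge\dim\overline{p(B)}+2k.$$

Choose homogeneous $f_1,\dots,f_{2k}\in\mathbf Z$ whose only common zero on $B_0$ is the vertex. By the graded Nakayama lemma, the morphism
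$$(p,f):B\longrightarrow\overline{p(B)}\times\mathbb C^{2k}$$
is finite. The inequality above is therefore an equality, and the morphism is surjective. This proves 1 and 2.

In the Cherednik case, $B_0$ is a union of images of subspaces $\mathfrak h^{W'}\oplus(\mathfrak h^*)^{W'}$ with $\dim\mathfrak h^{W'}\le k$. Its projections to $\mathfrak h/W$ and $\mathfrak h^*/W$ thus have dimension at most $k$. So we can take $k$ of the $f_i$ in $S(\mathfrak h^*)^W$ and the other $k$ in $S(\mathfrak h)^W$. For $c\in p(B)$, the fiber of $(p,f)$ above $(c,0)$ is then finite, non-empty and stable under the Euler action. It consists of fixed points. ∎

### 5.2. The flats

**Proposition 5.2.** *Let $\Pi\in\mathcal A$ and $c\in\Pi$. There is a point $z\in X_c$ with $N(z)\subset\Pi$. In the Cherednik case, $z$ can be chosen to be fixed by the Euler action.*

*Proof.* By (5), the set $B_\Pi=\{z\in X\mid N(z)\subset\Pi\}$ is the zero set of the ideal $\sum_{m\notin\Pi}R_mR_{-m}$. This ideal is homogeneous for both gradings and is preserved by the Hamiltonian derivations. So Lemma 5.1 applies to each component of $B_\Pi$. We have $p(B_\Pi)\subset\Pi$, because $p(z)\in N(z)$. It remains to show that $p(B_\Pi)$ is dense in $\Pi$.

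Write $\Pi=\Sigma(x)$. Choose $r_i\in R_{m_i}$ which are non-zero at $x$ and such that the $m_i$ form a basis of $\Pi$. Let $R'$ be obtained from $R$ by inverting the $r_i$. Let $J\subset R'$ be the ideal generated by all $R'_m$ with $m\notin\Pi$. It is proper, since it vanishes at $x$, and its zero set maps into $B_\Pi$.

The derivations $r_i^{-1}\{r_i,-\}$ preserve the $M$-degree, so they preserve $J$. By (4), they restrict to $\partial_{m_i}$ on $\mathbb C[\mathfrak c]$. Hence the zero set of $J\cap\mathbb C[\mathfrak c]$ is non-empty and stable under translation by $\Pi$. This zero set is contained in the closure of $p(B_\Pi)$, which is therefore $\Pi$. ∎

**Corollary 5.3.** *Let $F$ be a flat.*

1. *For $c\in F^\circ$ we have $N(c)=F$. In the Cherednik case, $F$ is already the intersection of the $N(z)$ over the fixed points $z\in X_c$.*
2. *For $b\in F$, the vector field $\partial_b$ extends to a derivation of $\mathbf H_{F^\circ}$ which kills $\Gamma$.*

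*Proof.* Let $z\in X_c$. By Lemma 4.4 and (5), $N(z)$ is an intersection of hyperplanes of $\mathcal A$. These contain $c$, so $F\subset N(z)$. The reverse inclusion for the intersection follows from Proposition 5.2. This proves 1.

For every $z\in X_{F^\circ}$, Theorem 2.1 gives a derivation $D$ of $\mathbf H$ which kills $\Gamma$ and restricts to $g\partial_b$ on $\mathbb C[\mathfrak c]$, where $g\in\mathbf Z$ and $g(z)\ne0$. It preserves the ideal of $F$. Since $X_{F^\circ}$ is affine, finitely many of these $g$ satisfy $\sum h_jg_j=1$ with $h_j\in\mathbf Z_{F^\circ}$. Then $\sum h_jD_j$ is the required derivation. ∎

### 5.3. The global theorem

*Proof of Theorem 2.2.* Part 1 is Corollary 5.3. For part 2, fix a flat $F$ and derivations $\xi_i$ of $\mathbf Z_{F^\circ}$ lifting a basis of constant vector fields on $F$.

Call a closed subset of $X_F$ *stable* if its ideal is preserved by all derivations of $\mathbf Z_F$. A stable subset is Poisson. It is also conical, because the grading defines a derivation. Its components are stable.

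Let $B$ be an irreducible stable subset meeting $X_{F^\circ}$. The $\xi_i$ are tangent to $B$, so $B$ dominates $F$. By Lemma 5.1, every fiber of $B\to F$ is non-empty of dimension $\dim B-\dim F$.

Let $B^\circ$ be the open set of smooth points of $B$ at which the derivations of $\mathbf Z_F$ span the tangent space. It is non-empty, by Lemma 5.1(2) and the existence of the $\xi_i$. It is preserved by the flow of every derivation, since such a flow preserves $B$ and the sheaf of analytic vector fields on $X_F$. So $B\setminus B^\circ$ is stable.

Any component of $B\setminus B^\circ$ which meets $X_{F^\circ}$ is again a set of the type considered, of smaller dimension. Its fibers therefore have smaller dimension than those of $B$. It follows that $B^\circ$ meets every fiber above $F^\circ$. Starting with $B=X_F$ and using induction on the dimension, we cover $X_{F^\circ}$ by finitely many sets $B^\circ\cap X_{F^\circ}$.

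Each of these sets is a connected manifold. Subtracting a $\mathbf Z_{F^\circ}$-linear combination of the $\xi_i$ from any derivation makes it $\mathbb C[F^\circ]$-linear. So the tangent spaces of this manifold are spanned by the $\xi_i$ and by $\mathbb C[F^\circ]$-linear derivations. All of these extend to $\mathbf H_{F^\circ}$ by Proposition 3.1, and their flows induce isomorphisms of blocks fixing $\Gamma$. The isomorphism class of $\widehat H_z$ is thus locally constant on the manifold, and hence constant. This proves part 2.

Consequently, the set of characters of $\Gamma$ afforded by simple $H_c$-modules is constant on each stratum. Conversely, this set determines $N(c)$, which is the closure of the stratum of $c$. ∎

## 6. Application to decomposition maps

From now on we are in the Cherednik case, and "graded" refers to the Euler grading.

### 6.1. Traces and the Euler element

**Proposition 6.1.** *Let $z\in X_c$ be a fixed point, and let $\mathcal F$ be the corresponding family. Then*
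$$N(z)=\{b\in\mathfrak c\mid \mathrm{eu}_\chi(b)=\mathrm{eu}_{\chi'}(b)\text{ for all }\chi,\chi'\in\mathcal F\}.$$

*Proof.* Let $b\in N(z)$. Choose a derivation $D$ of $\mathbf H$ which kills $W$ and restricts to $g\partial_b$, with $g\in\mathbf Z$ and $g(z)\neq0$. Central elements of non-zero degree vanish at $z$, so we may replace $D$ and $g$ by their components of degree zero. The element
$$D(\mathrm{eu})=\sum_i\big((Dx_i)y_i+x_i\,Dy_i\big)+g\,\beta(b)$$
is central. On the lowest graded piece of $L_c(\chi)$ it acts by $g(z)\,\mathrm{eu}_\chi(b)$, because $y_i$ and $Dy_i$ have degree $-1$. So $\mathrm{eu}_\chi(b)$ is independent of $\chi\in\mathcal F$.

For the converse, write $\tau_Q(h)=\sum_jt^j\operatorname{tr}(h|Q_j)$ for the graded trace of an operator $h$ of degree zero on a graded space $Q$. On the $H_b$-module $Q=\Delta_b(\chi)$, cyclicity of the trace gives
$$\tau_Q\Big(\sum x_iy_i\Big)=t\,\tau_Q\Big(\sum y_ix_i\Big).$$
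Combining this with (1) and the definition of the Euler element, we obtain
$$t\,\tau_Q(b)=(1-t)\big(\tau_Q(\beta(b))-\mathrm{eu}_\chi(b)\,\tau_Q(1)\big). \tag{6}$$
This identity involves only the graded $W$-character of $Q$. So it also holds for $Q=\Delta_c(\chi)$.

The degree zero part of $Z_c$ acts on $\Delta_c(\chi)$ by scalars. Hence all graded composition factors of $\Delta_c(\chi)$ belong to the family of $\chi$. The matrix of graded multiplicities is congruent to the identity modulo $t$, so it is invertible over $\mathbb Z[[t]]$. Thus the graded character of each $L\in\operatorname{Irr}(z)$ is a $\mathbb Z[[t]]$-linear combination of those of the $\Delta_c(\chi)$ with $\chi\in\mathcal F$.

If $\mathrm{eu}_\chi(b)$ is constant on $\mathcal F$, then (6) therefore holds for $Q=L$. It is now an identity of polynomials. Setting $t=1$ gives $\operatorname{tr}_L(b)=0$. ∎

### 6.2. Parallel transport

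*Proof of Theorem 2.3.* The description of the closure of a stratum follows from Corollary 5.3(1) and Proposition 6.1. It shows that 5 implies 1. By Corollary 5.3(1) and the definition of $N(z)$, condition 4 also implies 1. The implications $2\Rightarrow3\Rightarrow4$ are clear, since $L_c(\chi)$ is the simple object whose lowest piece is $\chi$ in degree zero.

Now let $c,c'\in F^\circ$ and write $A=\mathbf H_{F^\circ}$. By Corollary 5.3(2), a basis of constant vector fields on $F$ lifts to derivations $D_i$ of $A$ which kill $W$. Replacing them by their components of degree zero, we may assume that they preserve the grading. They then preserve the left ideals
$$I_k=A\cdot A_{\le-k}\qquad(k\ge1).$$
The triangular decomposition of $A$ shows that $I_k=A\cdot S^k(\mathfrak h)$. Hence
$$Q^k:=A/I_k\cong\mathbb C[F^\circ]\otimes S(\mathfrak h^*)\otimes\mathbb CW\otimes S^{<k}(\mathfrak h).$$
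Each graded piece $Q^k_j$ is a vector bundle of finite rank on $F^\circ$, and the $D_i$ define a connection on it.

The following are all horizontal for these connections:

* the projections $Q^{k+1}_j\to Q^k_j$;
* the sections $w\in W$;
* the multiplication maps $Q^{l}_i\otimes Q^k_j\to Q^k_{i+j}$, which are defined for $l\ge k+j$.

Parallel transport along a path from $c$ to $c'$ therefore gives an isomorphism between the graded topological algebras $\bigoplus_j\varprojlim_kQ^k_j$ at $c$ and at $c'$. It fixes $W$. The objects of $\mathcal O_c$ are exactly the continuous graded modules over the algebra at $c$ which are bounded below. This proves 2.

The $D_i$ also preserve the center of $A$. Its image in $Q^1$ is thus a graded submodule stable under the connection, and hence a subbundle in each degree. Its fiber at $c$ is the image $Z'_c$ of $Z_c$ in the endomorphism ring of $\Delta_c(\mathbb CW)$. So parallel transport identifies $Z'_c$ with $Z'_{c'}$, compatibly with their actions on the Verma modules.

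In degree zero, $Z'_c$ is the subalgebra of $\mathbb CW$ spanned by the idempotents of the families, and transport is the identity on $\mathbb CW$. This proves 5.

The cellular characters of [BR] are determined by the lengths of the modules $\Delta_c(\chi)$ at the minimal primes of $Z'_c$, so they agree at $c$ and $c'$. Finally, the graded $W$-characters of the baby Verma modules do not depend on the parameter, and those of the $L_c(\chi)$ are linearly independent over $\mathbb Z[t^{\pm1}]$. So 3 implies that the graded decomposition matrices agree. ∎

### 6.3. The discriminant

We recall the main results of [Th1, §2]. Let $A$ be a finite free algebra with split fibers over a noetherian domain. Then $\mathrm{DecGen}(A)$ is open, and it consists of the primes at which the Jacobson radical has the same dimension as in the generic fiber.

*Proof of Theorem 2.4.* We have
$$\dim\operatorname{Jac}(\overline H_c)=|W|^3-\sum_\chi(\dim L_c(\chi))^2.$$
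By Theorem 2.3, this is constant on $F^\circ$. The dense open set $\mathrm{DecGen}(\overline{\mathbf H}_F)$ meets $F^\circ$, so it contains every point of $F^\circ$.

Conversely, let $c$ be a point of $\mathrm{DecGen}(\overline{\mathbf H}_F)$ and let $c'\in F^\circ$. Decomposition maps preserve $W$-characters. So the simple modules of $\overline H_c$ and of $\overline H_{c'}$ afford the same set of $W$-characters, namely that of the generic fiber. By Corollary 5.3(1), $N(c)=N(c')=F$. Hence $c\in F^\circ$. The two open subschemes have the same closed points, so they are equal.

The central character of $L_c(\chi)$ depends polynomially on $c$. So the families at any $c\in F$ are unions of the families on $F^\circ$. By Theorem 2.3, the two partitions differ exactly when $c\notin F^\circ$. This proves the statement about blocks.

For $F=\mathfrak c$ we conclude that the discriminant is the ideal of the union of the hyperplanes of $\mathcal A$. Applying the last sentence of Theorem 2.3 to a general point of a hyperplane shows that the hyperplane has an equation $\mathrm{eu}_\chi=\mathrm{eu}_{\chi'}$. ∎

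## 7. Open questions

1. Our derivations need not preserve the ideal defining $\overline{\mathbf H}$. Are the finite-dimensional algebras $\overline H_c$ themselves isomorphic along a stratum, or do they have moduli?

2. Can the connection in §6.2 be chosen flat? If so, what is the resulting action of $\pi_1(F^\circ)$ on $\mathcal O_c$?

3. Is there a closed formula for the decomposition matrix from a stratum to an adjacent stratum of codimension one?

4. The proof uses characteristic zero both for finite generation and for integrating derivations. In which positive characteristics does Theorem 2.4 hold?

5. Is there an analogue of Theorem 2.2 for double affine Hecke algebras at $q=1$, with translated subtori in place of hyperplanes?

## References

[Bel] G. Bellamy, *Counting resolutions of symplectic quotient singularities*, Compos. Math. 152 (2016).

[BST] G. Bellamy, T. Schedler and U. Thiel, *Hyperplane arrangements associated to symplectic quotient singularities*, arXiv:1702.04881.

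[BH] F. Berchtold and J. Hausen, *GIT equivalence beyond the ample cone*, Michigan Math. J. 54 (2006).

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BR] C. Bonnafé and R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.

[BT] C. Bonnafé and U. Thiel, *Computational aspects of Calogero–Moser spaces*, Selecta Math. 29 (2023).

[BG] K. A. Brown and I. Gordon, *Poisson orders, symplectic reflection algebras and representation theory*, J. Reine Angew. Math. 559 (2003).

[CBH] W. Crawley-Boevey and M. P. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).

[DH] J. J. Duistermaat and G. J. Heckman, *On the variation in the cohomology of the symplectic form of the reduced phase space*, Invent. Math. 69 (1982).

[Elk] R. Elkik, *Singularités rationnelles et déformations*, Invent. Math. 47 (1978).

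[EG] P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).

[Gor] I. Gordon, *Baby Verma modules for rational Cherednik algebras*, Bull. London Math. Soc. 35 (2003).

[GKKP] D. Greb, S. Kebekus, S. Kovács and T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011).

[Kal] D. Kaledin, *Derived equivalences by quantization*, Geom. Funct. Anal. 17 (2008).

[Nam1] Y. Namikawa, *Flops and Poisson deformations of symplectic varieties*, Publ. RIMS 44 (2008).

[Nam2] Y. Namikawa, *Poisson deformations and birational geometry*, J. Math. Sci. Univ. Tokyo 22 (2015).

[Sei] A. Seidenberg, *Differential ideals in rings of finitely generated type*, Amer. J. Math. 89 (1967).

[Th1] U. Thiel, *Decomposition matrices are generically trivial*, Int. Math. Res. Not. (2016), arXiv:1402.5122.

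[Th2] U. Thiel, *CHAMP: a Cherednik algebra Magma package*, LMS J. Comput. Math. 18 (2015), arXiv:1403.6686.

[Th3] U. Thiel, *Restricted rational Cherednik algebras*, arXiv:1603.05230.
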